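\documentclass[10pt]{amsart}

\usepackage{amssymb, fullpage, enumitem, hyperref}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\IS}{IS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ts}{\widetilde{\mathbb{T}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\Ep}{\mathrm{E}^+}
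\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The lattice of intersection series on a Shimura curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rickards showed that the signed intersection numbers of one closed geodesic on a Shimura curve with the Hecke translates of another are the coefficients of a weight two cusp form. We compare the lattice spanned by these series with the lattice of all integral cusp forms that are new at the discriminant $D$. In squarefree level, and after inverting $6$, we prove that the quotient is killed by the Eisenstein ideal. The quotient need not vanish. For a maximal order, a prime $\ell\nmid 6D\varphi(D)$ divides its order exactly when $D$ has at least six prime factors and at least two of them are $-1$ modulo $\ell$.
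\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a family of generating series is known to be modular, one asks which modular forms it produces. For theta series of definite quaternion orders this is the basis problem, which Eichler solved over $\Q$ in squarefree level (\cite{Eic73}). The problem over $\Z$ is more delicate, and was solved for prime discriminant by Emerton (\cite{Eme02}).

In \cite{Ric22}, Rickards attached a series to each pair of closed geodesics on the Shimura curve of discriminant $D$ and level $M$, and proved that it is a $D$-new cusp form of weight two and level $DM^2$. Damm-Johnsen (\cite{DJ25}) reproved modularity with the Kudla--Millson lift, which gives a form of level $DM$. Neither result says which integral forms occur. By duality, that question compares the Hecke algebra with the endomorphism ring of the Jacobian. The closest results concern non-Eisenstein maximal ideals. There Helm (\cite{Hel07}) determined the Tate module in residue characteristic at least $5$, and Manning (\cite{Man21}) proved the comparison at minimal level under Taylor--Wiles hypotheses. Hamidi (\cite{Ham26}) makes a related comparison, between endomorphisms of the Jacobian and of its character groups.

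In this paper, we treat all maximal ideals of residue characteristic at least $5$ in squarefree level. The Eisenstein ones are the main new case. We show that the only obstruction to being an integer combination of intersection series is killed by the Eisenstein ideal, and that this obstruction does occur for every prime $\ell\geq 5$.

\section{Overview and conventions}

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, let $\Ord$ be an Eichler order of level $M$, and put $N=DM$. Write $\Ord^n$ for the set of elements of $\Ord$ of reduced norm $n$, and $X_{\Ord}=\Ord^1\backslash\mathbb{H}$ for the Shimura curve. An embedding $\phi$ of a real quadratic field into $B$ determines an oriented geodesic $c_\phi$ in $\mathbb{H}$, which covers a closed geodesic of $X_{\Ord}$. Put $\phi^x=x\phi x^{-1}$, and let $\Ep$ be the set of $\Ord^1$-conjugacy classes $[\phi]$. The signed intersection number of closed geodesics gives a pairing $\langle\cdot,\cdot\rangle$ on $\Z[\Ep]$.

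For $p\mid M$, identify $\Ord_p$ with the matrices over $\Z_p$ that are upper triangular modulo $M$. The upper left entries define a ring homomorphism $o:\Ord\to\Z/M\Z$.

\begin{definition}
For every $n\geq 1$, let $\Theta(n)=\Ord^1\backslash\{z\in\Ord^n: o(z)\text{ is a unit}\}$, and set
\[T_n[\phi]=\sum_{[\psi]\in\Ep}\bigl|\{\pi\in\Theta(n):[\psi^\pi]=[\phi]\}\bigr|\,[\psi].\]
The intersection series of $\alpha_1,\alpha_2\in\Z[\Ep]$ is
\[\IS_{\alpha_1,\alpha_2}=\sum_{n\geq 1}\langle\alpha_1,T_n\alpha_2\rangle q^n.\]
\end{definition}

For $\gcd(n,M)=1$ this is the operator of \cite{Ric22}, where the other $T_n$ are defined to be zero. Thus Rickards' series is obtained from ours by deleting the terms with $\gcd(n,M)>1$, and the two agree when $M=1$.

\begin{definition}
Let $\Lambda$ be the $\Z$-span of the intersection series, and let
\[S=S_2(\Gamma_0(DM))^{D\text{-new}}\cap\Z[[q]].\]
Let $\T\subseteq\End(S)$ be the ring generated by all the $T_n$. The Eisenstein ideal $I\subseteq\T$ is generated by $T_p-p-1$ for the primes $p\nmid DM$.
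\end{definition}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The lattice $\Lambda$ is a Hecke submodule of $S$ of finite index.
\item If $M$ is squarefree, then
\[I\cdot S\subseteq\Lambda\otimes\Z[1/6].\]
In particular, every prime dividing $[S:\Lambda]$ divides $6\prod_{p\mid DM}(p^2-1)$.
\end{enumerate}
\end{theorem}

Part (i) is a short consequence of the Jacquet--Langlands correspondence, and the content lies in part (ii). One would like to remove $I$ from the statement. The next theorem shows that this is impossible.

\begin{theorem}\label{thm:sharp}
Let $M=1$, and let $\ell\nmid 6D\varphi(D)$ be prime. Then $\ell$ divides $[S:\Lambda]$ if and only if $D$ has at least six prime factors, at least two of which are $-1$ modulo $\ell$. If $D$ has exactly six prime factors, then
\[(S/\Lambda)\otimes\Z_\ell\simeq\bigoplus_{\{r,r'\}}\Z_\ell/(r+1,r'+1),\]
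where the sum is over unordered pairs of distinct primes dividing $D$.
\end{theorem}

We prove nothing general about the index at $2$ and $3$, or for $M$ not squarefree. We also do not compute the quotient when $\ell\mid D\varphi(D)$, although Theorem \ref{thm:main} applies to such $\ell\geq 5$.

Section \ref{sec:duality} proves Theorem \ref{thm:main}(i), and Section \ref{sec:background} collects background on Jacobians. Section \ref{sec:disc} shows that certain products of monodromy operators lie in $\Lambda$. Sections \ref{sec:local} and \ref{sec:global} show that these products give all $D$-new forms, provided that the level contains an auxiliary prime. This prime is removed in Section \ref{sec:proof}. Section \ref{sec:obstruction} proves Theorem \ref{thm:sharp}, and Section \ref{sec:examples} gives examples.

\section{Hecke operators and duality}\label{sec:duality}

Let $H=H_1(X_{\Ord},\Z)$, identified with $H^1(X_{\Ord},\Z)$ by Poincar\'e duality.

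\begin{lemma}
The map $\Z[\Ep]\to H$ is surjective, and carries $T_n$ to the operator $\sum_{\pi\in\Theta(n)}\pi^*$ on cohomology.
\end{lemma}
\begin{proof}
The group $\Ord^1$ surjects onto $H$. Elements of finite order map to zero, and hyperbolic elements map to multiples of closed geodesics. This gives surjectivity. The class of $[\phi]$ is represented by the $\Ord^1$-invariant current $\sum_{\phi'\in[\phi]}c_{\phi'}$ on $\mathbb{H}$. After applying $\sum_\pi\pi^*$, the geodesic $c_\psi$ occurs once for each $\pi$ with $\psi^\pi\in[\phi]$.
\end{proof}

These are the usual Hecke operators, including $U_p$ for $p\mid M$. By Eichler--Shimura and Jacquet--Langlands, they make $H$ a faithful $\T$-module (see \cite[Section 2]{Hel07}). Put
\[\Ts=\{t\in\T\otimes\Q:tH\subseteq H\}.\]
Recall that $\lambda\mapsto\sum\lambda(T_n)q^n$ identifies $\Hom(\T,\Z)$ with $S$.

\begin{proposition}\label{prop:duality}
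We have $\Lambda=\Hom(\Ts,\Z)\subseteq\Hom(\T,\Z)=S$. Hence $S/\Lambda$ is the Pontryagin dual of the finite module $\Ts/\T$.
\end{proposition}
\begin{proof}
The series $\IS_{\alpha_1,\alpha_2}$ corresponds to $t\mapsto\langle\alpha_1,t\alpha_2\rangle$. The intersection pairing is unimodular, so these functionals span $\Hom(\End(H),\Z)$. This group surjects onto $\Hom(\Ts,\Z)$, because $\Ts$ is saturated in $\End(H)$.
\end{proof}

This proves Theorem \ref{thm:main}(i).

\begin{remark}
If $M=1$, then $\Ts$ is the endomorphism ring of the Jacobian of $X_{\Ord}$, by \cite{Rib75}. Our theorems therefore measure how far Mazur's equality $\End(J_0(p))=\T$ (\cite[II.9.5]{Maz77}) extends to Shimura curves.
\end{remark}

\section{Background on Jacobians}\label{sec:background}

From now on $M$ is squarefree and $\ell\geq 5$ is prime. Let $\chi$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction. Fix a generator of $\Z_\ell(1)$ and a complex conjugation, whose eigenspaces are denoted by superscripts $\pm$.

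Let $\m$ be a maximal ideal above $\ell$ of the full Hecke algebra of $S_2(\Gamma_0(N))$, and let $\bT$ be the completion at $\m$. By \cite{CE98}, the polynomial $U^2-a_pU+p$ of a weight two newform at a good prime has distinct roots. Hence $K=\bT[1/\ell]$ is a product of fields.

Let $\Delta\mid D$ have an even number of prime factors. Write $V_\Delta$ for the $\m$-part of the $\ell$-adic Tate module of the Jacobian of discriminant $\Delta$ and level $N/\Delta$. Thus $V_1$ comes from $J_0(N)$, and $V_D=H_\m$. The Galois action on $V_1[1/\ell]$ is a representation $\rho$ of rank two over $K$ with determinant $\chi$, and $V_\Delta[1/\ell]$ is its $\Delta$-new part.

Twisting the Weil pairing by the Atkin--Lehner involution $w_{N/\Delta}$ gives a perfect alternating pairing $(\cdot,\cdot)$ on $V_\Delta$ for which $\bT$ is self-adjoint. Let $\theta(x,y)$ be the functional $t\mapsto(x,ty)$ on $\bT$. Then $\theta$ is $\bT$-bilinear and alternating, and $\Lambda_\m$ is spanned by $\theta(V_D,V_D)$.

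\subsection*{Monodromy}
For $p\mid N$, let $X_p^\Delta$ be the $\m$-part of the character group of the toric part of the reduction at $p$. By \cite{SGA7} there are a surjection $\spc:V_\Delta\to X_p^\Delta$ and a monodromy pairing $u$ on $X_p^\Delta$, which we also twist by $w_{N/\Delta}$. The cokernel of $u:X_p^\Delta\hookrightarrow(X_p^\Delta)^\vee$ is the $\m$-part of the component group. Define $\nu_p$ by
\[(x,\nu_py)=u(\spc x,\spc y).\]
This operator has square zero, and is nonzero exactly on the $p$-new components. For $p\neq\ell$, a generator of tame inertia acts by $1+\nu_p$. For $p=\ell$, the operator is the valuation of the Kummer class of the local representation. In both cases one matrix $\nu_p\in\Mat(2,K)$ describes it for all $\Delta$.

\begin{proposition}[{\cite[Theorem 4.1]{Rib90}; see \cite{RT97, Buz97, Hel07} for $\Delta>1$}]\label{prop:ribet}
Let $pp'\mid D/\Delta$. Then $X_{p'}^{\Delta pp'}$ is isomorphic, as a Hecke module, to the saturated $p'$-new sublattice of $X_p^\Delta$. The isomorphism respects the monodromy pairings.
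\end{proposition}

Our twisted pairings are respected up to $w_pw_{p'}$, which is a constant sign on the $pp'$-new part at $\m$.

\subsection*{Eisenstein ideals}
Let $\bar\rho$ be the semisimple reduction of $\rho$. We call $\m$ Eisenstein if $\bar\rho$ is reducible. As $N$ is squarefree, we then have $\bar\rho=\omega\oplus 1$, and $\rho$ is ordinary at $\ell$. We will use the following case of Herbrand's theorem: since $B_2=1/6$, the $\omega^{-1}$-part of the $\ell$-class group of $\Q(\mu_\ell)$ is trivial.

\begin{lemma}\label{lem:signs}
Let $\m$ be an Eisenstein maximal ideal of any squarefree level $L$. Some prime $v\mid L$ has $T_v\equiv v\equiv\pm1\pmod\m$. If $\ell\nmid L$, some prime $v\mid L$ has $T_v\equiv 1\pmod\m$.
\end{lemma}
\begin{proof}
Choose an eigenform at $\m$. By Ribet's lemma, its representation has a lattice with nonsplit reduction and quotient $\omega$, and another with quotient $1$. The first extension splits at $\ell$ by ordinarity, so it ramifies at some $v\neq\ell$ by Herbrand's theorem. The second is a nonzero Kummer class. If $\ell\nmid L$, its valuation at $\ell$ is zero, so it too ramifies at some $v\neq\ell$. In each case the form is new at $v$, and Frobenius acts on the inertia coinvariants by $T_v=\pm1$.
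\end{proof}

\begin{definition}
The ideal $\m$ is \emph{admissible} if the following hold:
\begin{enumerate}[label=(\roman*)]
\item if $\ell\mid N$, then $T_\ell\notin\m$;
\item if $\m$ is Eisenstein, then some prime $p_0\mid M$ has $p_0\not\equiv 0,\pm1\pmod\ell$ and $T_{p_0}\equiv 1\pmod\m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lattice}
Let $\m$ be admissible, and let $E$ be the image of $\bT[G_\Q]$ in $\End(V_1)$. There is a $K$-basis $e_-,e_+$ with $e_\pm\in V_1^\pm[1/\ell]$, and there are fractional ideals $\fb,\fc\subseteq K$, such that
\[E=\begin{pmatrix}\bT&\fb\\ \fc&\bT\end{pmatrix},\qquad V_1=\bT e_-\oplus\fc e_+.\]
If $\m$ is Eisenstein then $\fb\fc\subseteq\m$, and otherwise $\fb=\fc=\bT$.
\end{lemma}
\begin{proof}
If $\m$ is not Eisenstein, then $V_1$ is free by \cite[Theorem 2.1]{Wil95}, and $E=\Mat(2,\bT)$.

Let $\m$ be Eisenstein. The $\m$-torsion in the regular differentials on $X_0(N)_{\F_\ell}$ has dimension at most one (\cite[II.9]{Maz77}; for $\ell\mid N$ and $T_\ell\notin\m$, see \cite[Lemma 2.2]{Wil95} and \cite[Lemma 5.20]{ARS12}). Since $\m$ is ordinary, the $\m$-part of these differentials is dual, over $\overline{\F}_\ell$, to the multiplicative part of $V_1/\ell$. So the multiplicative part of $V_1$ is free of rank one. It accounts for exactly the Jordan--H\"older factors $\omega$, and therefore projects isomorphically onto $V_1^-$. Let $e_-$ generate $V_1^-$, and choose any $e_+$. The shape of $E$ follows, since the traces lie in $\bT$ and reduce to $\omega+1$.

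If $V_1\neq Ee_-$, then $V_1$ has the trivial character as a quotient. Dually, $J_0(N)[\m]$ contains $\mu_\ell$. By \cite[Theorem 1.1]{Vat05}, for $\ell$ odd and $\ell^2\nmid N$, any such subgroup lies in the Shimura subgroup. On that subgroup $T_{p_0}$ acts as $p_0$ (\cite{LO91}), which contradicts admissibility.
\end{proof}

Put $\theta_0=\theta(e_-,e_+)$. Since $V_1^+$ is dual to $V_1^-=\bT e_-$, we have $\Hom(\bT,\Z_\ell)=\fc\theta_0$. Therefore
\begin{equation}\label{eq:S}
S_\m=\fc^{D\text{-new}}\theta_0,
\end{equation}
where $\fc^{D\text{-new}}$ is the intersection of $\fc$ with the $D$-new factor of $K$.

Set $\fa_j=\fc^j$ for $j\geq 0$ and $\fa_j=\fb^{-j}$ for $j\leq 0$. Then $\fa_i\fa_j\subseteq\fa_{i+j}$, with equality if $ij\geq 0$.

\begin{definition}
Write $\nu_p=\sm{\nu_{p,0}}{\nu_{p,-1}}{\nu_{p,1}}{-\nu_{p,0}}$. The \emph{monodromy module} is
\[\fM=\sum_{(d_p)}\Bigl(\prod_{p\mid D}\nu_{p,d_p}\Bigr)\fa_{1-\sum d_p}\subseteq K,\]
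where each $d_p$ runs over $\{-1,0,1\}$.
\end{definition}

In Sections \ref{sec:disc}--\ref{sec:global}, the ideal $\m$ is admissible.

\section{Changing the discriminant}\label{sec:disc}

\begin{proposition}\label{prop:geometric}
We have $\fM\theta_0\subseteq\Lambda_\m$.
\end{proposition}

As in \cite{Hel07}, we use Proposition \ref{prop:ribet} to move primes into the discriminant two at a time.

\begin{lemma}\label{lem:transfer}
Let $pp'\mid D/\Delta$. There is a $\bT$-linear map $\iota:V_\Delta\to V_{\Delta pp'}$ such that
\[\theta(\iota x,g\,\iota y)=\pm\tr(g\nu_{p'})\,\theta(x,\nu_py)\]
for all $x,y\in V_\Delta$ and $g\in\Mat(2,K)$.
\end{lemma}
\begin{proof}
View $X_{p'}^{\Delta pp'}$ inside $X_p^\Delta$. By perfectness, we can define $\iota x$ by $(z,\iota x)=u(\spc z,\spc x)$ for all $z\in V_{\Delta pp'}$. Choose $x'\in V_{\Delta pp'}[1/\ell]$ such that $\spc x'$ is the $p'$-new component of $\spc x$, and choose $y'$ likewise. Then $\iota x=\pm\nu_{p'}x'$ and $\iota y=\pm\nu_{p'}y'$. Also, $\pm\theta(x',\nu_{p'}y')$ is the $p'$-new component of $\theta(x,\nu_py)$.

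The adjoint of a matrix with respect to $\theta$ is its adjugate, and $\nu g\nu=\tr(g\nu)\nu$ whenever $\det\nu=0$. Hence
\[\theta(\iota x,g\,\iota y)=-\theta(x',\nu_{p'}g\nu_{p'}y')=-\tr(g\nu_{p'})\,\theta(x',\nu_{p'}y').\]
Since $\tr(g\nu_{p'})$ vanishes on the $p'$-old components, the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometric}]
Take any ordering $D=p_1\cdots p_t$. Apply Lemma \ref{lem:transfer} to $(p_1,p_2)$, then to $(p_3,p_4)$, and so on. After each step, act on the two arguments by arbitrary elements of $E$. As $E$ is stable under adjugation, we find
\begin{equation}\label{eq:product}
\Lambda_\m\supseteq\theta(V_1,\nu_{p_1}V_1)\cdot\tr(E\nu_{p_2}E\nu_{p_3})\cdots\tr(E\nu_{p_{t-2}}E\nu_{p_{t-1}})\cdot\tr(E\nu_{p_t}).
\end{equation}
Using vectors and matrices with one nonzero entry, Lemma \ref{lem:lattice} shows that the modules spanned by the three kinds of factor contain, respectively,
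\[\nu_{p,d}\,\fa_{1-d}\,\theta_0,\qquad \nu_{p,d}\,\nu_{p',d'}\,\fa_{-d-d'},\qquad \nu_{p,d}\,\fa_{-d},\]
for all $d,d'\in\{-1,0,1\}$.

Now fix $(d_p)$, and add two extra entries $-1$ and $0$ to this list. Pair entries $1$ with entries $-1$ for as long as possible, using the extra $-1$ first. Pair the rest in any way that keeps the two extra entries apart. The sums of the pairs are then all $\geq 0$ or all $\leq 0$. Let $p_1$ be the partner of the extra $-1$, let $p_t$ be the partner of the extra $0$, and list the other pairs between them. For this ordering the ideals $\fa_j$ arising from \eqref{eq:product} have product $\fa_{1-\sum d_p}$, as required.
\end{proof}

\section{Local deformation rings}\label{sec:local}

Let $\cO$ be the Witt ring of $\bT/\m$. All lifts of $\bar\rho$ are framed and have determinant $\chi$. Let $\Sigma$ be the set of primes dividing $N\ell$, with $p_0$ removed if $\m$ is Eisenstein.

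If $\m$ is Eisenstein, then $\bar\rho=\sm{\omega}{0}{0}{1}$ is fixed by the diagonal torus. The torus therefore acts on all the rings below. This gives a grading in which the $(i,j)$ entry of a lift has degree $i-j$. For a complete graded module $Q$, we write $Q_j$ for its part of degree $j$. If $\m$ is not Eisenstein, degrees are to be ignored, and $Q_j$ means $Q$.

For each $p\in\Sigma$ we define a power series ring $P_p$ over $\cO$, a finite $P_p$-algebra $A_p$ carrying a lift of $\bar\rho|_{G_{\Q_p}}$, and an ideal $J_p\subseteq A_p$.

Suppose $p\neq\ell$. Consider pairs of matrices $(F,\nu)$ with $\det F=p$ and $\tr\nu=0$. Let $P_p$ be the completed local ring of this scheme at the point given by Frobenius and monodromy on $\bar\rho$. Let $A_p$ be the localization at $U\equiv T_p$ of
\[P_p[U]/\bigl(\det(F-U),\ \det\nu,\ \nu(F-U),\ (U^2-1)\nu\bigr),\]
and let $J_p$ be generated by the entries of $\nu$. Taking the adjugate of $\nu(F-U)=0$ gives $F\nu=(p/U)\nu=p\nu F$. So $F$ and $1+\nu$ do define a tame lift.

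Suppose $p=\ell$ and $T_\ell\notin\m$. Consider lifts with a stable line and an unramified quotient $\psi$. The line is unique, because $\omega$ is ramified. Such a lift is given by a coordinate $z$ for the line, the value $U=\psi(\mathrm{Frob})$, and a cocycle with values in $\chi\psi^{-2}$. By local duality and the Euler characteristic formula, the cochains of positive degree form a perfect complex, of ranks $3$ and $1$, whose $H^2$ is the quotient by $U^2-1$. In suitable coordinates its differential is $(x_1,x_2,y)\mapsto(U^2-1)y$. Let $P_\ell$ be the completion of $\cO[z,U,x_1,x_2,y]$ at the residual point, and put
\[A_\ell=\begin{cases}P_\ell/((U^2-1)y)&\text{if }\ell\mid N,\\ P_\ell/(y)&\text{if }\ell\nmid N,\end{cases}\qquad J_\ell=yA_\ell.\]
On the locus $U^2=1$, the coordinate $y$ is the obstruction to deforming the cocycle in the direction of $U$. This obstruction is the cup product with the unramified class, which is the valuation of the Kummer class. So $y$ generates the same ideal as the entries of the monodromy operator.

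Finally, if $T_\ell\in\m$, then $\ell\nmid N$ and $\m$ is not Eisenstein. Let $A_\ell$ be the ring of finite flat lifts, which is a power series ring in four variables (\cite{Ram93}). Put $P_\ell=A_\ell[[y]]$ and $J_\ell=0$.

\begin{lemma}\label{lem:local}
Each of $A_p$, $J_p$ and $A_p/J_p$ is $\cO$-flat, and has a graded free resolution over $P_p$ as follows.
\begin{enumerate}[label=(\roman*)]
\item For $p\neq\ell$, the ring $P_p$ has $2,2,2$ variables of degrees $-1,0,1$. The resolution has length at most $3$. Its generators have degrees in $\{-1,0,1\}$, and those in position $3$ have degree $0$.
\item The ring $P_\ell$ has $3,1,1$ variables of degrees $-1,0,1$. The resolution has length at most $1$, with generators of degrees in $\{-1,0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is immediate from the equations. In part (i), the module $A_p/J_p$ is free over $P_p/(\nu)$, so it is resolved by Koszul complexes on the three entries of $\nu$. By the horseshoe lemma it remains to treat $J_p$. This is zero unless $U$ reduces to some $\epsilon=\pm1$, and then $U=\epsilon$ on $J_p$.

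Consider the $2\times 4$ matrix $\xi=(\nu,\,F-\epsilon)$. Let $\mathfrak d$ be its ideal of maximal minors, and put $Q=\Sym^2(\coker\xi)$. The rule $v\cdot w\mapsto\det(v,\nu w)$ defines a surjection $Q\to J_p$. The zero locus of $\mathfrak d$ consists of the pairs for which $\nu$ and $F-\epsilon$ map into a common line. It has dimension $3$ in each fibre over $\cO$, and the part with $\nu=0$ has dimension $2$. So $\mathfrak d$ has the generic codimension $3$, and by \cite[Theorem A2.10]{Eis95} the module $Q$ is resolved by
\[0\to{\textstyle\bigwedge^4}(W\oplus W)\to{\textstyle\bigwedge^2}(W\oplus W)\to(W\oplus W)\otimes W\to\Sym^2W.\]
Here $W=P_p^2$, with generators of degrees $\pm1/2$. This resolution has the required degrees.

In particular $Q$ is Cohen--Macaulay, so no associated prime of $Q$ contains $\ell$ or all the entries of $\nu$. At such a prime $Q$ is cyclic and killed by $\mathfrak d$. Setting $U=\epsilon$ gives a map $A_p\to P_p/\mathfrak d$, and the composite $Q\to J_p\to P_p/\mathfrak d$ is surjective at this prime, hence bijective. Therefore $Q\simeq J_p$.
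\end{proof}

Explicit equations for these Steinberg rings, and their dualizing modules, are also central to \cite{Man21}.

\section{Generating the new forms}\label{sec:global}

\begin{proposition}\label{prop:galois}
We have $\fM=\fc^{D\text{-new}}$.
\end{proposition}

The proof follows the principle of B\"ockle and Khare--Wintenberger that a finite deformation ring with few relations is flat. In the Eisenstein case we apply it to one graded piece of the ring. This piece is a module of covariants, of the kind studied by Stanley and Van den Bergh. For a pseudodeformation approach to these Eisenstein ideals, see \cite{WWE21}.

Take the universal ring for lifts of $\bar\rho$ that are unramified outside $N\ell$ and send complex conjugation to $\sm{-1}{0}{0}{1}$. It is an algebra over the local framed rings at the primes of $\Sigma$. Let $\cR$ be its base change to $A=\widehat\bigotimes_{p\in\Sigma}A_p$. If $\m$ is not Eisenstein, we impose one more equation: we choose a lower left entry that is a unit, and set it equal to a constant in $\cO$. We rescale $e_+$ so that $\rho$ satisfies this equation. Put $s=|\Sigma|$.

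\begin{lemma}\label{lem:presentation}
If $\m$ is Eisenstein, then $\cR$ is a quotient of a power series ring over $A$, with $g_j$ variables and $g_j+s$ relations of degree $j$, for $j=-1,0,1$. Otherwise there is such a presentation with $g$ variables and $g+3s+1$ relations.
\end{lemma}
\begin{proof}
We use relative obstruction theory, as in \cite[Section 4]{Kis07}. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\ell\infty$. Let $C$ be the mapping fibre of
\[C^{\geq 1}(G,\mathrm{ad}^0\bar\rho)\to\bigoplus_{v\in\Sigma\cup\{\infty\}}C^{\geq 1}(G_{\Q_v},\mathrm{ad}^0\bar\rho).\]
The relative tangent space of the global framed ring over the local ones is $H^1(C)$, and the obstructions lie in $H^2(C)$. So there is a presentation with $h^1(C)$ variables and $h^2(C)$ relations, some possibly zero. The construction commutes with the torus, so this holds degree by degree.

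By Poitou--Tate duality, $H^3(C)=0$ if $H^0(G,\mathrm{ad}^0\bar\rho(1))=0$, or if some prime dividing $N\ell$ is missing from $\Sigma$. The first condition holds for irreducible $\bar\rho$, because $\omega^2\neq 1$. The second holds in the Eisenstein case, because of $p_0$.

Consider one of the three characters in $\mathrm{ad}^0\bar\rho$ in the Eisenstein case. Let $\delta=1$ if it is odd, and $\delta=0$ if it is even. The Euler characteristic formulas show that $\dim Z^1-h^2$ equals $1+\delta$ for $G$, equals $1$ at $p\neq\ell$, equals $2$ at $\ell$, and equals $\delta$ at $\infty$. Hence $h^2(C)-h^1(C)=s$ in each degree. For irreducible $\bar\rho$ the same count gives $3s$ in total. Base change to $A$ and to the chosen lift at $\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
There are surjections $\cR_j\to\fa_j$, compatible with multiplication, which carry $\bigl(\prod_{p\mid D}J_p\cdot\cR\bigr)_1$ onto $\fM$. The ring $\cR_0$ is finite over $\Z_\ell$, and the kernel of $\cR_1\to\fc$ is finite.
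\end{lemma}
\begin{proof}
In the Eisenstein case, regard $\rho$ as a lift of $\bar\rho$ over the completion of the graded ring $\bigoplus_j\fa_j$. Otherwise, regard it as a lift over $\bT$. It satisfies the local equations by local-global compatibility, with $U=T_p$ for $p\mid N$. The ordinary line is defined over this ring, since it is cut out by any inertia element with $\omega\neq 1$. If $\ell\nmid N$, then $U^2-1$ is a non-zero-divisor by the Weil bound, so $y=0$. This gives maps $\cR_j\to\fa_j$. The image of $\cR_0$ contains $T_{p_0}$ by Hensel's lemma, and for $\ell\nmid N$ the operator $T_\ell$ is redundant by \cite[Lemma 4.1]{DDT97}. So the maps are surjective. The claim about $\fM$ follows from the definition of $J_p$.

The ring $\cR_0$ is topologically generated by the traces and the elements $U$, and the latter are integral over the traces. The ring generated by the traces is finite over $\Z_\ell$ by the following two results.
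\begin{itemize}
\item For $\bar\rho$ irreducible, modular and semistable, the ring of deformations with determinant $\chi$ that are ordinary or flat at $\ell$ and unipotently ramified at the other primes dividing $N$ is finite. Its points in characteristic zero are modular (Wiles and Taylor--Wiles; \cite[Theorem 3.42]{DDT97}).
\item The ordinary pseudodeformation ring of $1+\omega$ with determinant $\chi$ is finite over the Iwasawa algebra (\cite[Theorem 5.1.2]{Pan22}). Its irreducible ordinary points of weight two are modular (\cite{SW99}). In our case the Iwasawa algebra acts through $\Z_\ell$, because $\psi$ is unramified.
\end{itemize}

It remains to show that $\cR_1\to\fc$ is injective at each point $x$ of the Artinian ring $\cR_0[1/\ell]$.

Suppose the representation $\rho_x$ is irreducible. Inertia acts unipotently at each $p\neq\ell$; at $p_0$ this is automatic, since $p_0^2\not\equiv 1\pmod\ell$. If $\ell\nmid N$, then $\rho_x$ is crystalline at $\ell$. So $\rho_x$ comes from a newform of level dividing $N$. The values of $U$, together with the Frobenius eigenvalue at $p_0$ that reduces to $1$, select a stabilization at $\m$. Thus $x$ comes from $\bT$.

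The newform has squarefree level and so has no complex multiplication. By \cite{NT23}, $H^1_f(\Q,\mathrm{ad}^0\rho_x)=0$. This group equals $H^1_g$, because the local components are generic. Hence $\rho_x$ has no nontrivial first order deformation satisfying our conditions. Each $U$ is a simple root of its polynomial, so it does not deform either. Therefore $\cR_{0,x}$ is a field. By irreducibility, the product of some upper right entry and some lower left entry is a unit in it. So $\cR_{1,x}$ has dimension one, and the surjection onto $\fc_x$ is injective.

Suppose $\rho_x$ is reducible. Its characters are unramified away from $\ell$, and one is unramified at $\ell$, so they are $1$ and $\chi$. A linear form on the fibre of $\cR_1$ at $x$, applied to the lower left entries, gives a cocycle with values in $\chi^{-1}$. Its class is trivial at $\ell$ because of the ordinary line. It is trivial at $p\neq\ell$ because $H^1(\Q_p,\Q_\ell(-1))=0$. By Herbrand's theorem and Nakayama's lemma, the $\omega^{-1}$-part of the unramified Iwasawa module of $\Q(\mu_{\ell^\infty})$ vanishes, so the class is zero. The cocycle vanishes at complex conjugation, so it is itself zero. The lower left entries generate $\cR_1$, and thus $\cR_{1,x}=0$.
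\end{proof}

Let $\mathbf x$ and $\mathbf f$ be the variables and relations of Lemma \ref{lem:presentation}.

\begin{lemma}\label{lem:depth}
Choose $Q_p\in\{A_p,J_p,A_p/J_p\}$ for each $p\in\Sigma$, and put $Q=\bigl(\widehat\bigotimes Q_p\bigr)[[\mathbf x]]$. Then the Koszul homology $H_i(\mathbf f;Q)_1$ vanishes for $i>0$, and $(Q/\mathbf fQ)_1$ is $\Z_\ell$-free.
\end{lemma}
\begin{proof}
Let $\cP=\bigl(\widehat\bigotimes P_p\bigr)[[\mathbf x]]$. The relations come from the framed rings, so they lift to homogeneous elements of $\cP$. Tensor their Koszul complex with the resolutions of Lemma \ref{lem:local}, and let $Y_\bullet$ be the part of degree $1$. It computes $H_i(\mathbf f;Q)_1$. These are finite $\cR_0$-modules, so $Y_\bullet/\ell$ has homology of finite length, by Lemma \ref{lem:finite}.

We claim that $Y_i$ has depth at least $i+1$ over $\cP_0$. Granting this, the acyclicity lemma of Peskine--Szpiro (\cite[Lemma 20.11]{Eis95}) shows that $Y_\bullet/\ell$ is exact in positive degrees, and both assertions follow.

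If $\m$ is not Eisenstein, then $\cP$ is regular of dimension $6s+g$. The complex is free of length at most $3(s-1)+1+(g+3s+1)=6s+g-1$, which proves the claim.

If $\m$ is Eisenstein, the numbers of variables of $\cP$ in degrees $-1,0,1$ are
\[\beta=2s+1+g_{-1},\qquad\alpha=2s-1+g_0,\qquad\gamma=2s-1+g_1.\]
The complex has length at most $3(s-1)+1+\sum_j(g_j+s)=\alpha+\beta+\gamma-1$. The degree $d$ of any generator satisfies
\[1-\beta=-s-(g_{-1}+s)\leq d\leq(s-1)+(g_1+s)=\gamma.\]
Moreover, $d=1-\beta$ occurs only in positions at most
\[2(s-1)+1+(g_{-1}+s)+(g_0+s)=\alpha+\beta-1.\]
Thus $Y_i$ is a sum of modules $\cP_j$ with $-\gamma<j\leq\beta$, and $j=\beta$ forces $i\leq\alpha+\beta-1$.

Modulo $\ell$ and the variables of degree $0$, the module $\cP_j$ is the completion of
\[\bigoplus_nH^0\bigl(\mathbb P^{\beta-1}\times\mathbb P^{\gamma-1},\cO(n,n+j)\bigr).\]
By the K\"unneth formula, these line bundles have no intermediate cohomology if $-\gamma<j<\beta$. If $j=\beta$, they have it only in degree $\beta-1$. So $\cP_j$ has depth $\alpha+\beta+\gamma$ in the first case, and $\alpha+\beta+1$ in the second. This proves the claim.
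\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:galois}]
Taking every $Q_p=A_p$ shows that $\cR_1$ is torsion-free, so $\cR_1=\fc$ by Lemma \ref{lem:finite}. Now replace $A_p$ by $J_p$ for the primes $p\mid D$, one at a time. By Lemma \ref{lem:depth}, the sequence $0\to J_p\to A_p\to A_p/J_p\to 0$ gives at each step a short exact sequence of free $\Z_\ell$-modules $(Q/\mathbf fQ)_1$. The last submodule is $\fM$, so $\fM$ is saturated in $\fc$. Finally, $\fM[1/\ell]$ is the factor of $K$ on which $\nu_p\neq 0$ for all $p\mid D$, which is the $D$-new factor.
\end{proof}

\section{Proof of the spanning theorem}\label{sec:proof}

Equation \eqref{eq:S} and Propositions \ref{prop:duality}, \ref{prop:geometric} and \ref{prop:galois} combine to give the following.

\begin{proposition}\label{prop:admissible}
If $\m$ is admissible, then $\Lambda_\m=S_\m$, and $\Ts_\m=\T_\m$.
\end{proposition}

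To reach the other ideals we change the level. Write $H(L)$, $\T(L)$ and $\Ts(L)$ for the objects of discriminant $D$ and level $L$, and let $p\nmid DL$. The two degeneracy maps give $\delta^*=(\delta_1^*,\delta_p^*):H(L)^2\to H(Lp)$. The $p$th Hecke operator of level $Lp$ acts on $H(L)^2$ by $U=\sm{T_p}{p}{-1}{0}$, and $\delta_*\delta^*=\sm{p+1}{T_p}{T_p}{p+1}$. Following Ribet, put $\delta'=\sm{-1}{T_p}{0}{-1}\delta_*$. This map kills the $p$-new part, and
\begin{equation}\label{eq:degeneracy}
\delta'\delta^*=U^2-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We show that $I$ kills $\Ts_\m/\T_\m$ for every maximal ideal $\m$ of $\T$ above $\ell\geq 5$. The assertion about the index then follows from Lemma \ref{lem:signs}.

First suppose that $\ell\nmid N$ or $T_\ell\notin\m$. By Proposition \ref{prop:admissible}, we may assume that $\m$ is Eisenstein. Let $p\nmid N$ be any prime with $p\not\equiv 0,\pm1\pmod\ell$. Let $a\in\T_\m$ be the root of $U^2-T_pU+p$ that reduces to $1$. Sending $U$ to $a$ gives a map $\T(Mp)\to\T_\m$, and the preimage of $\m$ is admissible. For $t\in\Ts$, the endomorphism $\delta^*t\delta'$ of $H(Mp)$ is $t(U^2-1)$ on the $p$-old part and $0$ on the $p$-new part. So it lies in $\Ts(Mp)$, and Proposition \ref{prop:admissible} gives $t(a^2-1)\in\T_\m$. Since
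\[T_p-p-1=(a-1)(1-p/a)\]
is a unit multiple of $a^2-1$, it kills $\Ts_\m/\T_\m$.

Let $I'\subseteq\T_\m$ be generated by these elements. By Chebotarev's theorem, $\tr\rho(g)\equiv 1+\chi(g)\pmod{I'}$ whenever $\omega(g)\neq\pm1$. If $\omega(g)=\pm1$, choose $h$ with $\omega(h)\neq\pm1$. Both $\tr\rho$ and $1+\chi$ satisfy
\[\tau(g)\tau(h)=\tau(gh)+\chi(h)\tau(gh^{-1}),\]
and $\tau(h)$ is a unit. So the congruence holds for all $g$, and $T_p-p-1\in I'$ for all $p\nmid N\ell$. If $\ell\nmid N$, then $\psi+\chi\psi^{-1}\equiv 1+\chi$ on $G_{\Q_\ell}$. The two characters are residually distinct, so $\psi\equiv 1$ and $T_\ell\equiv 1+\ell\pmod{I'}$. Hence $I'=I\T_\m$.

Now suppose that $\ell\mid N$ and $T_\ell\in\m$. As $T_\ell^2=1$ on $\ell$-new forms, we have $\ell\mid M$, and every form at $\m$ is $\ell$-old. Put $L=M/\ell$ and $\T'=\T(L)[U]/(U^2-T_\ell U+\ell)$. By \cite[Lemma 4.1]{DDT97}, $\T_\m$ is a completion of $\T'$. The element $U^2-1$ is a unit there, so \eqref{eq:degeneracy} identifies $H_\m$ with the corresponding completion of $H(L)\otimes_{\T(L)}\T'$. By flatness, $\Ts_\m/\T_\m$ is a completion of $(\Ts(L)/\T(L))\otimes_{\T(L)}\T'$. The first case shows that $I$ kills it.
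\end{proof}

\section{The Eisenstein obstruction}\label{sec:obstruction}

In this section $M=1$ and $\ell\nmid 6D\varphi(D)$. Fix a set $R$ of primes $r\mid D$ with $r\equiv-1\pmod\ell$. Let $P$ be the infinite set of primes outside $R$ that are not $0$ or $1$ modulo $\ell$. Put $\epsilon_v=1$ for $v\in P$ and $\epsilon_v=-1$ for $v\in R$. Let $k=|R|$, and let $m$ be the number of primes of $P$ dividing $D$.

For a squarefree product $L$ of primes in $P\cup R$, let $\m$ be the ideal of level $L$ generated by $\ell$, by $T_v-\epsilon_v$ for $v\mid L$, and by $T_v-v-1$ for primes $v\nmid L$. It may be the unit ideal, in which case all $\m$-parts are zero. Every Eisenstein maximal ideal of $\T$ above $\ell$ arises from exactly one $R$. So Theorem \ref{thm:sharp} follows from Theorem \ref{thm:main} and the next result.

\begin{proposition}\label{prop:obstruction}
If $k\leq 1$ or $m\leq 2k-2$, then $(S/\Lambda)_\m=0$. If $R=\{r_1,r_2\}$ and $m\geq 4$, then $(S/\Lambda)_\m$ contains $\Z_\ell/(r_1+1,r_2+1)$, with equality when $m=4$.
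\end{proposition}

\subsection*{Degeneracy maps}
Let $V(L)$ be the $\m$-part of the Tate module of $J_0(L)$. By Lemma \ref{lem:signs}, it is zero unless $L$ has a prime factor in $P$ and one in $R$.

Let $v\nmid L$ lie in $P\cup R$. The polynomial $U^2-T_vU+v$ has distinct roots $\epsilon_v$ and $\epsilon_vv$ modulo $\m$. So the summand of $V(L)^2$ on which $U\equiv\epsilon_v$ is a copy of $V(L)$. Let $\up_v:V(L)\to V(Lv)$ be $\delta_1^*$ followed by the projection to the $\m$-part; this is $\delta^*$ on that summand. Let $\down_v=\delta_{v*}$ be its adjoint. These maps are Galois equivariant, and those for different primes commute. They are defined in the same way for Shimura curves.

The kernel of $J_0(L)^2\to J_0(Lv)$ is a copy of the Shimura subgroup (\cite[Theorem 4.3]{Rib84}), whose order divides $\varphi(L)$. So $\up_v$ is injective modulo $\ell$, and $\down_v$ is surjective.

Frobenius at $v$ acts on the character group $X_v$ by $\epsilon_v$, so $\spc$ kills the generalized Frobenius eigenspace for $\epsilon_vv$. That eigenspace is a complement to $V(Lv)^{\epsilon_v}$, as one checks on the Jordan--H\"older factors $1$ and $\omega$. Therefore $\spc$ maps $V(Lv)^{\epsilon_v}$ onto $X_v$, and by comparing ranks its kernel is the $v$-old part. The same holds for every $V_\Delta$. For modular curves we obtain an exact sequence and its dual:
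\begin{equation}\label{eq:updown}
\begin{gathered}
0\to V(L)^{\epsilon_v}\xrightarrow{\up_v}V(Lv)^{\epsilon_v}\to X_v\to 0,\\
0\to X_v^\vee\to V(Lv)^{-\epsilon_v}\xrightarrow{\down_v}V(L)^{-\epsilon_v}\to 0.
\end{gathered}
\end{equation}

The module $X_v^\vee$ is the $\m$-part of the functions on the supersingular points, modulo constants. The submodule $X_v$ comes from the functions of integral zero. By the mass formula, integration identifies $\Phi_v(L)=X_v^\vee/X_v$ with the $\m$-part of $\Z_\ell/\prod_{w\mid L}(w+1)$. Here $T_v$ acts by $1$, and $T_w$ acts by $w$ for $w\mid L$ (see \cite[Section 3]{Rib90}). The same eigenvalues occur for Shimura curves at primes of the level (\cite{Buz97}). Thus
\[\Phi_v(L)=\begin{cases}\Z_\ell/\prod_{r\mid L}(r+1)&\text{if $v\in P$ and every prime of $L$ lies in $R$},\\ 0&\text{otherwise.}\end{cases}\]
On these groups $\up_r$ is multiplication by $r+1$, and $\down_r$ is the projection.

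\begin{lemma}\label{lem:k1}
If $k\leq 1$ or $m=0$, then $(S/\Lambda)_\m=0$.
\end{lemma}
\begin{proof}
If $k=0$ or $m=0$, then $S_\m=0$. Let $R=\{r\}$, so that $m$ is odd. There are no $r$-old forms at $\m$. So for $r\nmid\Delta$ we have $V_\Delta^-\simeq X_r^\Delta\simeq(X_r^\Delta)^\vee\simeq V_\Delta^+$. If $vp\mid D/\Delta$ with $p\in P$, and the component group at $v$ vanishes, Proposition \ref{prop:ribet} gives a surjection
\[V_\Delta^{\epsilon_v}\twoheadrightarrow X_v^\Delta\simeq(X_v^\Delta)^\vee\twoheadrightarrow(X_p^{\Delta vp})^\vee\simeq V_{\Delta vp}^-.\]
The component group vanishes if $v=r$, or if another prime of $P$ divides the level. Move primes of $P$ into $\Delta$ in pairs until one is left, and then move it together with $v=r$. The module $V_1^-$ is cyclic by the proof of Lemma \ref{lem:lattice}, so $V_D^-$ is cyclic. This forces $\Ts_\m=\T_\m$.
\end{proof}

\subsection*{Complexes of degeneracy maps}
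A \emph{marking} $a$ attaches one of the symbols $\circ,\ua,\da$ to finitely many primes of $P\cup R$. Consider the modules $V(L)^\pm$, where $L$ is a product of marked primes that includes all those marked $\circ$. They form a commutative cube. In the direction of $v^\ua$ we use $\up_v$, placed in degrees $-1,0$. In the direction of $v^\da$ we use $\down_v$, placed in degrees $0,1$. Let $C^\pm(a)$ be the total complex, and define $\Phi_v(a)$ likewise from the groups $\Phi_v(L)$. There are exact triangles
\begin{gather}
C^\pm(a,v^\da)\to C^\pm(a,v^\circ)\to C^\pm(a),\qquad C^\pm(a)\to C^\pm(a,v^\circ)\to C^\pm(a,v^\ua),\label{eq:cones}\\
C^{\epsilon_v}(a,v^\ua)\to C^{-\epsilon_v}(a,v^\da)\to\Phi_v(a),\label{eq:flip}
\end{gather}
the last coming from \eqref{eq:updown}. When $\Phi_v(a)$ is acyclic, \eqref{eq:flip} lets us \emph{flip} $v^\da$ to $v^\ua$ while changing the sign.

The complex $\Phi_v(a)$ is zero if $v\in R$, or if a prime of $P$ is marked $\circ$. It is also acyclic if both arrows occur on $R$. Indeed, $\Phi_v(L)$ is resolved by $\Z_\ell\to\Z_\ell$, and we may lift $\up_r$ to the identity on the first copy and $\down_r$ to the identity on the second. Each copy then gives an acyclic complex.

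\begin{lemma}\label{lem:vanishing}
If one prime of $P$ is marked $\circ$ and another is marked $\da$, then $H^i(C^\pm(a))=0$ for $i>0$.
\end{lemma}
\begin{proof}
We first prove the same vanishing under each of the following hypotheses:
\begin{enumerate}[label=(\alph*)]
\item a prime of $P$ is marked $\circ$, and no prime of $R$ is marked $\da$;
\item a prime of $R$ is marked $\ua$, and no prime of $P$ is marked $\da$.
\end{enumerate}
Induct on the number of marks $\da$. If there are none, the complexes lie in degrees $\leq 0$. In case (a), flipping a prime of $P$ treats $C^-$. For $C^+$, the second triangle of \eqref{eq:cones} lets us assume that all marks on $R$ are $\circ$. If $a=(a',r^\circ)$, then $C^+(a',r^\da)\simeq C^-(a',r^\ua)$ has just been treated, so the first triangle lets us delete $r$. Once all primes of $R$ are deleted, the complex is zero. Case (b) is the same, with $P$ and $R$ exchanged and the signs reversed. There the flips at primes of $P$ are allowed because both arrows occur on $R$.

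For the marking in the lemma, flip for as long as possible, at $R$ when the sign is $+$ and at $P$ when it is $-$. If we stop with sign $+$, then (a) holds. If we stop with sign $-$, the last flip was at a prime of $R$, and (b) holds.
\end{proof}

From now on $a$ marks only primes of $R$, and $\Phi(a)$ means $\Phi_p(a)$ for any $p\in P$. For a set $P'\subset P$ with $j>\max(e,0)$ elements, define
\[h_e^\pm(a)=H^{j-e}\bigl(C^\pm(a,P'^\da)\bigr).\]
By Lemma \ref{lem:vanishing} and \eqref{eq:cones}, for $i>0$ and $p\in P\setminus P'$ we have
\[H^{i+1}C^\pm(a,P'^\da,p^\da)\simeq H^iC^\pm(a,P'^\da),\qquad H^iC^\pm(a,P'^\da,p^\ua)\simeq H^{i+1}C^\pm(a,P'^\da).\]
The first isomorphism shows that $h_e^\pm(a)$ is independent of $P'$. Taking $P'$ large, \eqref{eq:flip} gives
\begin{equation}\label{eq:flipr}
h_e^+(a,r^\da)\simeq h_e^-(a,r^\ua)
\end{equation}
and an exact sequence
\begin{equation}\label{eq:flipp}
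H^{-e}\Phi(a)\to h_{e-2}^+(a)\xrightarrow{\ \sigma\ }h_e^-(a)\to H^{1-e}\Phi(a)\to h_{e-3}^+(a).
\end{equation}
If $a$ has no mark $\da$, the complex $C^\pm(a,P'^\da)$ has no cohomology in degrees $\geq j$, since $\down_p$ is surjective. For such $a$ we therefore have
\begin{equation}\label{eq:base}
h_e^\pm(a)=0\quad(e\leq 0),\qquad h_2^-(a)\simeq H^{-1}\Phi(a).
\end{equation}

\begin{lemma}\label{lem:identify}
If $m\geq 1$ and $k\geq 2$, then $(S/\Lambda)_\m\simeq h_m^+(R^\da)$.
\end{lemma}
\begin{proof}
Choose $p_0\nmid D$ with $p_0\not\equiv 0,\pm1\pmod\ell$. Write $S'$, $\Lambda'$ and $V_D'$ for the $\m$-parts at discriminant $D$ and level $p_0$. The maps $\up$ and $\down$ are taken at $p_0$.

We first show that $\down:V_D'\to V_D$ is surjective, or equivalently that $\up$ is injective modulo $\ell$. For $v\mid D$ we have $V_D^{\epsilon_v}\simeq X_v^D$, and both signs $\epsilon_v$ occur. By the \v{C}erednik--Drinfeld uniformization, $X_v^D$ is a saturated submodule of the functions on the class set of a definite Eichler order of discriminant $D/v$ and level $v$ (\cite[Section 4]{Rib90}). This description is compatible with degeneracy maps. By strong approximation, the kernel of $\delta^*$ on pairs of $\F_\ell$-valued functions consists of constants. Some $r\in R$ divides $D/v$, and $T_r=1$ on constants, so they have no $\m$-part. This proves the surjectivity.

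For a Hecke operator $t$ of level $D$, the operator $\up\circ\,t\circ\down$ is given by the same element of the rational Hecke algebra of level $Dp_0$ on the modular curve and on the Shimura curve. Let $\mathrm{Tr}$ be the transpose of $t\mapsto\up\circ\,t\circ\down$. By adjointness, on both curves,
\[\mathrm{Tr}\,\theta(x,y)=\theta(\down x,\down y).\]
On the Shimura curve this gives $\Lambda_\m=\mathrm{Tr}\,\Lambda'$, and $\Lambda'=S'$ by Proposition \ref{prop:admissible}.

On the modular curve, $\down$ sends a generator of $V(Dp_0)^-$ to a generator of $V(D)^-$. Pairing with these generators identifies $\mathrm{Tr}:S'\to S_\m$ with $\down$ on the $D$-new sublattices of $V(Dp_0)^+$ and $V(D)^+$. Writing $D^\da$ for the marking of every prime of $D$ by $\da$, this is the map
\[H^0C^+(D^\da,p_0^\circ)\to H^0C^+(D^\da).\]
By \eqref{eq:cones} and Lemma \ref{lem:vanishing}, its cokernel is $H^1C^+(D^\da,p_0^\da)=h_m^+(R^\da)$.
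\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
By Lemma \ref{lem:k1}, we may assume $m\geq 1$ and $k\geq 2$. The map $\sigma$ is bijective when both arrows occur. Applying \eqref{eq:flipr} and $\sigma^{-1}$ alternately gives
\[(S/\Lambda)_\m\simeq h_m^+(R^\da)\simeq h_{m-2k+2}^-(R^\ua).\]
By \eqref{eq:base}, this is zero if $m\leq 2k-2$.

Let $R=\{r_1,r_2\}$, so that $m$ is even, and put $Z_e=h_e^+(r_1^\ua,r_2^\da)$. The first two steps above give $(S/\Lambda)_\m\simeq Z_{m-2}$. By \eqref{eq:flipr} and \eqref{eq:base},
\[Z_2\simeq\ker\Bigl(\Z_\ell/(r_1+1)\oplus\Z_\ell/(r_2+1)\to\Z_\ell/(r_1+1)(r_2+1)\Bigr)\simeq\Z_\ell/(r_1+1,r_2+1).\]
It remains to embed $Z_2$ into $Z_{2+2n}$ for each $n\geq 0$.

Let $\nu:V(L)^-\to V(L)^+$ be $\nu_{r_2}$ followed by the projection. It comes from the Galois group ring, so it commutes with all degeneracy maps. Consider the operator $\nu\sigma:h_e^+(a)\to h_{e+2}^+(a)$. Up to sign, it commutes with the connecting map in the exact sequence
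\[h_e^+(r_1^\circ,r_2^\da)\to Z_e\xrightarrow{\ \partial\ }h_{e-1}^+(r_2^\da).\]
For $e=2$, the first term is $H^{-1}\Phi(r_1^\circ,r_2^\ua)$. This is zero, since $\up_{r_2}$ is injective on component groups. So $\partial$ is injective on $Z_2$.

At levels prime to $r_1$ there are no $r_2$-old forms, so $\nu$ is bijective by \eqref{eq:updown}. The complex $\Phi(r_2^\da)$ is concentrated in degree $0$. Hence \eqref{eq:flipp} shows that $\nu\sigma$ is bijective on $h_e^+(r_2^\da)$ for $e\geq 1$. It follows that $\partial(\nu\sigma)^n=\pm(\nu\sigma)^n\partial$ is injective on $Z_2$, and so is $(\nu\sigma)^n$.
\end{proof}

\section{Examples}\label{sec:examples}

All the examples have $M=1$. In the first, published data also settle the primes $2$ and $3$.

\begin{example}
Let $D=35$, so that $S$ has rank $3$. By Theorem \ref{thm:main}, only $2$ and $3$ can divide $[S:\Lambda]$. In \cite{Ric22}, Rickards computes the intersection series
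\[F_1=q^2-q^3-q^4+O(q^7),\qquad F_2=2q-q^2+3q^4+q^5-6q^6+O(q^7).\]
The first three coefficients of $F_1$, $T_2F_1$ and $F_2$ are $(0,1,-1)$, $(1,-1,0)$ and $(2,-1,0)$. These vectors have determinant $-1$, so $\Lambda=S$.
\end{example}

Next, an Eisenstein congruence does not by itself produce an obstruction.

\begin{example}
Let $D=38$ and $\ell=5$. There is an elliptic curve of conductor $38$ with a rational point of order $5$, so $\T$ has an Eisenstein maximal ideal above $5$. As $D$ has only two prime factors, Theorem \ref{thm:sharp} gives $5\nmid[S:\Lambda]$. With Theorem \ref{thm:main}, this shows that $\Lambda$ and $S$ agree after inverting $6$.
\end{example}

Finally, we give discriminants where the obstruction occurs.

\begin{example}
Let $D=300846=2\cdot 3\cdot 7\cdot 13\cdot 19\cdot 29$ and $\ell=5$. No prime factor is $0$ or $1$ modulo $5$, and only $19$ and $29$ are $-1$. By Theorem \ref{thm:sharp},
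\[(S/\Lambda)\otimes\Z_5\simeq\Z_5/(20,30)=\Z/5\Z.\]
More generally, fix $\ell\geq 5$ and $n\geq 1$. Take four primes that are $2$ modulo $\ell$, and two primes that are $-1$ modulo $\ell^n$. If $D$ is their product, then $S/\Lambda$ has an element of order $\ell^n$. By Dirichlet's theorem, there are infinitely many such $D$.
\end{example}

\begin{thebibliography}{WWE21}

\bibitem[ARS12]{ARS12} A.~Agashe, K.~Ribet, and W.~Stein. The modular degree, congruence primes, and multiplicity one. In {\em Number theory, analysis and geometry}. Springer, 2012.

\bibitem[Buz97]{Buz97} K.~Buzzard. Integral models of certain Shimura curves. {\em Duke Math. J.}, 87, 1997.

\bibitem[CE98]{CE98} R.~Coleman and B.~Edixhoven. On the semi-simplicity of the $U_p$-operator on modular forms. {\em Math. Ann.}, 310, 1998.

\bibitem[DDT97]{DDT97} H.~Darmon, F.~Diamond, and R.~Taylor. Fermat's last theorem. In {\em Elliptic curves, modular forms and Fermat's last theorem}. International Press, 1997.

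\bibitem[DJ25]{DJ25} H.~Damm-Johnsen. On a theorem of Rickards. arXiv:2510.26655, 2025.

\bibitem[Eic73]{Eic73} M.~Eichler. The basis problem for modular forms and the traces of the Hecke operators. In Lecture Notes in Math. 320. Springer, 1973.

\bibitem[Eis95]{Eis95} D.~Eisenbud. {\em Commutative algebra with a view toward algebraic geometry}. Springer, 1995.

\bibitem[Eme02]{Eme02} M.~Emerton. Supersingular elliptic curves, theta series and weight two modular forms. {\em J. Amer. Math. Soc.}, 15, 2002.

\bibitem[Gro72]{SGA7} A.~Grothendieck. Mod\`eles de N\'eron et monodromie (SGA 7, Expos\'e IX). In Lecture Notes in Math. 288. Springer, 1972.

\bibitem[Ham26]{Ham26} M.~M. Hamidi. Hecke saturations, component groups, and level lowering. arXiv:2611.37931, 2026.

\bibitem[Hel07]{Hel07} D.~Helm. On maps between modular Jacobians and Jacobians of Shimura curves. {\em Israel J. Math.}, 160, 2007.

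\bibitem[Kis07]{Kis07} M.~Kisin. Modularity of 2-dimensional Galois representations. In {\em Current developments in mathematics, 2005}. International Press, 2007.

\bibitem[LO91]{LO91} S.~Ling and J.~Oesterl\'e. The Shimura subgroup of $J_0(N)$. {\em Ast\'erisque}, 196--197, 1991.

\bibitem[Man21]{Man21} J.~Manning. Patching and multiplicity $2^k$ for Shimura curves. {\em Algebra Number Theory}, 15, 2021.

\bibitem[Maz77]{Maz77} B.~Mazur. Modular curves and the Eisenstein ideal. {\em Publ. Math. IH\'ES}, 47, 1977.

\bibitem[NT23]{NT23} J.~Newton and J.~Thorne. Adjoint Selmer groups of automorphic Galois representations of unitary type. {\em J. Eur. Math. Soc.}, 25, 2023.

\bibitem[Pan22]{Pan22} L.~Pan. The Fontaine--Mazur conjecture in the residually reducible case. {\em J. Amer. Math. Soc.}, 35, 2022. arXiv:1901.07166.

\bibitem[Ram93]{Ram93} R.~Ramakrishna. On a variation of Mazur's deformation functor. {\em Compositio Math.}, 87, 1993.

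\bibitem[Rib75]{Rib75} K.~Ribet. Endomorphisms of semi-stable abelian varieties over number fields. {\em Ann. of Math.}, 101, 1975.

\bibitem[Rib84]{Rib84} K.~Ribet. Congruence relations between modular forms. In {\em Proceedings of the ICM (Warsaw, 1983)}. PWN, 1984.

\bibitem[Rib90]{Rib90} K.~Ribet. On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms. {\em Invent. Math.}, 100, 1990.

\bibitem[Ric22]{Ric22} J.~Rickards. Hecke operators acting on optimal embeddings in indefinite quaternion algebras. {\em Acta Arith.}, 204, 2022. arXiv:2104.13438.

\bibitem[RT97]{RT97} K.~Ribet and S.~Takahashi. Parametrizations of elliptic curves by Shimura curves and by classical modular curves. {\em Proc. Natl. Acad. Sci. USA}, 94, 1997.

\bibitem[SW99]{SW99} C.~Skinner and A.~Wiles. Residually reducible representations and modular forms. {\em Publ. Math. IH\'ES}, 89, 1999.

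\bibitem[Vat05]{Vat05} V.~Vatsal. Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves. {\em J. Inst. Math. Jussieu}, 4, 2005.

\bibitem[Wil95]{Wil95} A.~Wiles. Modular elliptic curves and Fermat's last theorem. {\em Ann. of Math.}, 141, 1995.

\bibitem[WWE21]{WWE21} P.~Wake and C.~Wang-Erickson. The Eisenstein ideal with squarefree level. {\em Adv. Math.}, 380, 2021.

\end{thebibliography}
\end{document}
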